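\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Lyapunov exponents, multiplicity and mode locking]{Lyapunov exponents, multiplicity of solutions and mode locking for Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 37J51, 37D25, 49L25}
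\keywords{viscosity solution, contact Hamilton-Jacobi equation, Mather quotient, Lyapunov exponent, devil's staircase}

\begin{document}

\begin{abstract}
In this paper, we show that the zero Lyapunov exponents of Mather measures govern the multiplicity of solutions to
\[
H(x,d_xu,u)=c,\quad x\in M,
\]
and the fine structure of the ergodic constant. Here $M$ is a closed manifold of any dimension and $H$ is a $C^3$ Tonelli Hamiltonian, non-decreasing in $u$. Firstly, we describe the solutions as infima of elementary ones. These form a set of Hausdorff dimension at most $1+k/2$, where $k$ bounds the number of neutral directions transverse to the flow. If $H$ is independent of $u$, the Mather quotient has dimension at most $k/2$. This answers Mather's question on total disconnectedness affirmatively when $k\leq1$. We then prove that, for almost every cohomology class, a hyperbolic Mather measure must have a rational rotation vector. This is the completeness of Aubry's devil's staircase for any number of degrees of freedom. Both results apply to every negatively curved manifold.
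\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M$ be a closed connected Riemannian manifold of dimension $n$. We consider {\it contact Hamiltonians} $H\in C^3(T^*M\times\R)$ with the following properties:
\begin{description}
\item[H1] $\partial_{pp}H(x,p,u)$ is positive definite everywhere;
\item[H2] $H(x,p,u)/|p|\to+\infty$ as $|p|\to+\infty$, for each $(x,u)$;
\item[H3] $\partial_uH\geq0$.
\end{description}
Our subject is the {\it contact Hamilton-Jacobi (H-J) equation}
\begin{equation}\label{eq:hj}
H(x,d_xu,u)=c,\quad x\in M,
\end{equation}
and $\mathfrak C$ denotes the set of $c$ for which it is solvable. Since the monotonicity in {\bf H3} is not strict, there may be many solutions. Liu and Zhang \cite{LZ}, following \cite{JMT}, proved that the order of two solutions is decided by their integrals against the {\it ordinal} Mather measures, those for which $\partial_uL$ has mean zero. They also related these measures to the first derivative of the ergodic constant. Two questions come next. How large can the family of solutions be? What is the structure of the ergodic constant beyond first order? Both are old questions when $H$ does not depend on $u$.

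In that case the solutions are parametrized by functions on the {\it Mather quotient}. Mather \cite{M2} asked whether this metric space is totally disconnected for $C^\infty$ Lagrangians, and stressed the stronger property that its one-dimensional Hausdorff measure $\mathcal H^1$ vanishes. That property yields the upper semicontinuity of the Aubry set \cite{Be}, and it is assumed in recent selection theorems \cite{NYZ}. It is known in dimension at most three \cite{M1,FFR}, for the part of the quotient that comes from equilibria and periodic orbits \cite{So,FFR}, and for generic potentials \cite{BC}. It can fail in any finite smoothness class \cite{M2}. For a given Hamiltonian in dimension four or more, these results do not reach the aperiodic part of the Aubry set.

The second question goes back to Aubry \cite{Au}. When minimizing orbits are hyperbolic, the derivative of the ergodic constant with respect to the momentum is expected to be a {\it complete devil's staircase}: almost every momentum should be locked on a rational rotation number. The work we know of concerns twist maps \cite{Au,Mk,SX} and surfaces \cite{MR}, where minimizing orbits are ordered. No such order is available in higher dimension.

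In this paper, we approach both questions through entropy. A block of length $N$ of a stationary process carries only $o(N)$ information about an invariant quantity, or about the next block. Along hyperbolic directions, however, such a block locates a point with exponential precision. So neither a continuum of static classes nor an irrational phase can be stored in hyperbolic directions.

All solutions, subsolutions and supersolutions below are understood in the viscosity sense.

\subsection{Main Results}

A {\it classical Hamiltonian} is a $C^3$ function on $T^*M$ satisfying {\bf H1-H2}. We write $L$ for its Lagrangian, $\varphi_t$ for its flow and $c(H)$ for its ergodic constant. Let $h_t(x,y)$ be the least action of $L+c(H)$ from $x$ to $y$ in time $t$, and let $h=\liminf_{t\to\infty}h_t$. The projected Aubry set $\cA=\{x: h(x,x)=0\}$ carries the pseudo-distance
\[
\delta(x,y)=h(x,y)+h(y,x).
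\]
The associated metric space $\cQ$ is the Mather quotient, and its points are the {\it static classes}. Each of them carries at least one ergodic Mather measure.

\begin{defn}
Let $\mu$ be an ergodic Mather measure, with $2j$ zero Lyapunov exponents for the flow $\varphi_t$ on $T^*M$. Its {\bf neutral dimension} is $k(\mu)=j$ if $\mu$ is the Dirac mass at an equilibrium, and $k(\mu)=j-1$ otherwise. We call $\mu$ {\bf hyperbolic} if $k(\mu)=0$.
\end{defn}

\begin{thm}[Mather quotient]\label{thm:Q}
Let $H$ be a classical Hamiltonian. Let $\cQ_k$ be the set of static classes that carry an ergodic Mather measure $\mu$ with $k(\mu)\leq k$. Then
\[
\dim_H(\cQ_k,\delta)\leq k/2.
\]
In particular, if $\cQ=\cQ_1$, then $\mathcal H^1(\cQ)=0$ and $\cQ$ is totally disconnected.
\end{thm}

We return to \eqref{eq:hj} and fix $c\in\mathfrak C$. For a continuous function $\phi$ on $M$, put $H^\phi(x,p)=H(x,p,\phi(x))$ and $L^\phi(x,v)=L(x,v,\phi(x))$. If $\phi$ is smooth, then $H^\phi$ is a classical Hamiltonian.

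\begin{defn}\label{defn:el}
A smooth function $\phi$ is {\bf flat} if $c(H^\phi)=c$ and $\phi<w$ for some subsolution $w$ of \eqref{eq:hj}. A triple $(\phi,\mu,u)$ is {\bf admissible} if $\phi$ is flat, $\mu$ is an ergodic Mather measure of $H^\phi$, and $u$ is a solution of \eqref{eq:hj} such that $u<\phi$ and $L^u=L^\phi$ on $\supp\mu$. Its {\bf elementary solution} is the largest subsolution of \eqref{eq:hj} that does not exceed $u$ on the projection of $\supp\mu$.
\end{defn}

The measure of an admissible triple is ordinal. Lemma \ref{lem:el} shows that elementary solutions exist and solve \eqref{eq:hj}.

\begin{thm}[Contact equations]\label{thm:contact}
Assume {\bf H1-H3} and let $c\in\mathfrak C$.
\begin{itemize}
\item[1)] Equation \eqref{eq:hj} has more than one solution if and only if a flat function exists.
\item[2)] Every solution, except the largest one if there is one, is an infimum of elementary solutions. Conversely, the infimum of any nonempty family of elementary solutions which is bounded below is a solution.
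\item[3)] Suppose $k(\mu)\leq k$ for all ergodic Mather measures of $H^\phi$, for all flat $\phi$. Then the set of elementary solutions has Hausdorff dimension at most $1+k/2$ in $C(M,\R)$.
\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(i)] The classical inequality $\delta\leq Cd^2$ gives $\dim_H\cQ\leq n/2$. Theorem \ref{thm:Q} replaces $n$ by the neutral dimension. It requires no uniform hyperbolicity, domination or isolation.
\item[(ii)] For the Ma\~n\'e Lagrangian $\frac12|v-Y(x)|^2$ of a $C^3$ vector field $Y$, the exponents of a Mather measure are those of $Y$ and their opposites. Suppose that each ergodic measure of $Y$ has at most one zero exponent, not counting the flow direction. Then $\mathcal H^1(\cQ)=0$. By \cite[Section 6]{FFR}, the Aubry set is then the chain recurrent set of $Y$, which answers Fathi's question for such flows.
\item[(iii)] We do not settle Mather's question in general. Theorem \ref{thm:Q} does not decide it when classes outside $\cQ_1$ are present, and it does not contain the three-dimensional result of \cite{FFR}. Together with \cite{FFR}, it reduces the $C^\infty$ question to the classes that contain no closed orbit and all of whose ergodic measures have $k(\mu)\geq2$.
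\end{itemize}
\end{rmk}

\subsection{Regularity of the ergodic constant and mode locking}

Let $H$ be a classical Hamiltonian, for instance a contact Hamiltonian with $u$ frozen at a constant. For $\xi\in H^1(M,\R)$, represented by a smooth closed form $\eta$, put
\[
H_\xi(x,p)=H(x,\eta(x)+p),\qquad \alpha(\xi)=c(H_\xi).
\]
The function $\alpha$ is convex. The rotation vector $\rho(\mu)\in H_1(M,\R)$ of any Mather measure $\mu$ of $H_\xi$ is a subgradient of $\alpha$ at $\xi$. We call a vector of $H_1(M,\R)$ {\it rational} if it is a real multiple of an integer class, and {\it irrational} otherwise. Irrational vectors exist only when the first Betti number $b_1$ is at least $2$, which we assume in the next theorem.

\begin{thm}[Mode locking]\label{thm:lock}
Let $\mathcal I$ be the set of $\xi$ for which $H_\xi$ has a hyperbolic ergodic Mather measure with an irrational rotation vector.
\begin{itemize}
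\item[1)] If $\xi\in\mathcal I$ and $\rho$ is such a rotation vector, then for every $\kappa>0$
\[
\limsup_{\zeta\to0}\frac{\alpha(\xi+\zeta)-\alpha(\xi)-\langle\zeta,\rho\rangle}{|\zeta|^{1+\kappa}}=+\infty.
\]
\item[2)] $\dim_H\mathcal I\leq b_1-1$. Consequently, for almost every $\xi$, either $D\alpha(\xi)$ is rational or no ergodic Mather measure of $H_\xi$ is hyperbolic.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:neg}
Let $M$ have a smooth metric of negative sectional curvature, and let $H=\frac12|p|^2$. For every $\xi$, the Mather quotient of $H_\xi$ has Hausdorff dimension zero. Almost every $\xi$ attains its maximum over the unit ball of the stable norm at a single point, and this point is rational.
\end{cor}

Several ingredients are borrowed. Our partition is modelled on those of Ma\~n\'e \cite{Mn1} and Ledrappier--Young \cite{LY}. The facts on Green bundles are due to Arnaud \cite{A} and K.~Zhang \cite{Z}. The approximate angle variables of Section \ref{s5} come from Evans and Gomes \cite{EG}. Our use of entropy is akin to the construction of short periodic orbits by Bressaud and Quas \cite{BQ}.

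\subsection*{Organization of the article}
In Section \ref{s2}, we code Mather measures symbolically and prove Theorem \ref{thm:Q}. Section \ref{s3} contains examples on the role of the hypotheses. In Section \ref{s4}, we study elementary solutions and prove Theorem \ref{thm:contact}. In Section \ref{s5}, we prove Theorem \ref{thm:lock} and Corollary \ref{cor:neg}.

\section{Symbolic coding of Mather measures and the Mather quotient}\label{s2}

In this section $H$ is a classical Hamiltonian with Hamiltonian vector field $X$. Its flow is $C^2$. We identify $TM$ with $T^*M$ by the Legendre transform and write $\pi$ for the projection to $M$. Differences of nearby points are taken in charts.

\subsection{Weak KAM theory and Green bundles}

We use the following standard facts, see \cite{F,FS,Mn2,FFR}.
\begin{itemize}
\item[(K1)] One has $-c(H)=\min\int L\,d\mu$ over closed probability measures. The minimizers are the Mather measures. They are exactly the invariant probability measures on the Aubry set $\tA\subset T^*M$, which is a compact invariant Lipschitz graph over $\cA$.
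\item[(K2)] There are $C^1$ subsolutions of $H(x,d_xw)=c(H)$. Every subsolution $w$ is calibrated along the orbits of $\tA$, and
\[
|w(y)-w(x)-\langle p,y-x\rangle|\leq C|y-x|^2\quad\text{for }(x,p)\in\tA.
\]
\item[(K3)] $\delta$ vanishes between points of the same orbit, and $\delta\leq Cd^2$ on $\cA\times\cA$.
\end{itemize}

Orbits in $\tA$ have no conjugate points. For $z\in\tA$ and $T\neq0$, the image under $D\varphi_T$ of the vertical subspace at $\varphi_{-T}z$ is therefore the graph of a symmetric matrix $A_T(z)$. As $T\to\pm\infty$ these matrices converge to $A_\pm(z)$, whose graphs are the {\it Green bundles} $G_\pm(z)$. We put $G_0=G_-\cap G_+$.

\begin{thm}[\cite{A}]\label{thm:arn}
Let $\mu$ be an ergodic Mather measure with $2j$ zero exponents. Let $E^u\oplus E^c\oplus E^s$ be its Oseledets splitting according to the sign of the exponents. Then $E^u\subset G_+$, $E^s\subset G_-$ and $\dim G_0=j$ almost everywhere.
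\end{thm}

The Green bundles are Lagrangian, and the symplectic orthogonals of $E^u$ and $E^s$ are $E^u\oplus E^c$ and $E^s\oplus E^c$. Counting dimensions, we get almost everywhere
\begin{equation}\label{eq:green}
G_0\subset E^c,\qquad G_-+G_+=E^u\oplus G_0\oplus E^s.
\end{equation}

The next lemma is a weak form of the results of \cite{A,Z} on tangent cones. We include a proof.

\begin{lem}\label{lem:sec}
Let $z_i\neq z_i'$ be points of $\tA$ converging to $z$, and let $t_i=|z_i'-z_i|$. Then every limit $(y,q)$ of $(z_i'-z_i)/t_i$ belongs to $G_-(z)+G_+(z)$.
\end{lem}

\begin{proof}
Fix $T>0$ and a critical subsolution $w$. Let $\bar z\in\tA$ be near $z$. Since there are no conjugate points, each $x$ near $\pi z$ is joined to $\pi\varphi_{-T}\bar z$ in time $T$ by an extremal close to the orbit of $\bar z$, and likewise to $\pi\varphi_T\bar z$. Let $S^+_{\bar z}(x)$ be $w(\pi\varphi_{-T}\bar z)$ plus the action of $L+c(H)$ along the first extremal. Let $S^-_{\bar z}(x)$ be $w(\pi\varphi_T\bar z)$ minus the action along the second.

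These functions are defined on a fixed neighborhood of $\pi z$ and depend continuously on $\bar z$ in the $C^2$ topology. They satisfy $S^-_{\bar z}\leq w\leq S^+_{\bar z}$, with equality at $\pi\bar z$. At that point their differential is $\bar z$ and their Hessians are $A_{\pm T}(\bar z)$.

Put $x_i'=\pi z_i'$, $B_T=A_T(z)-A_{-T}(z)$ and $f_i=S^+_{z_i}-S^-_{z_i'}\geq0$. Then
\[
f_i(x_i')\leq(S^+_{z_i}-S^-_{z_i})(x_i')=t_i^2\big(\tfrac12B_Ty\cdot y+o(1)\big),\qquad
df_i(x_i')=t_i\big(A_T(z)y-q+o(1)\big).
\]
Expanding $f_i(x_i'+t_i\eta)\geq0$, we find for every vector $\eta$
\[
\tfrac12B_Ty\cdot y+(A_T(z)y-q)\cdot\eta+\tfrac12B_T\eta\cdot\eta\geq0.
\]
Let $T\to\infty$ and let $\eta$ range over the kernel of $A_+-A_-$. It follows that $q-A_+y$ is orthogonal to this kernel, hence lies in the range of $A_+-A_-$. This is the assertion.
\end{proof}

\subsection{A partition adapted to the neutral directions}

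A {\it section} is a closed disc $\Sigma\subset T^*M$ of codimension one, flat in a chart and transverse to $X$. We require that $(z,t)\mapsto\varphi_tz$ embeds $\Sigma\times[-\tau,\tau]$ for some $\tau>0$. In this box an invariant probability $\mu$ has the form $m\otimes dt$.

If $\Lambda\subset\Sigma$ has positive measure, we normalize $m$ to a probability on $\Lambda$. Every iterate $F$ of the first return map to $\Lambda$ preserves $m$. If $r$ is the return time of $F$, then Kac's formula gives
\begin{equation}\label{eq:kac}
\int_\Lambda\int_0^{r(z)}g(\varphi_tz)\,dt\,dm(z)\leq C\int g\,d\mu\quad\text{for all }g\geq0.
\end{equation}
In particular $r$ is integrable. For a partition $\cP$ of $\Lambda$, we write $\cP_N=\bigvee_{|i|\leq N}F^{-i}\cP$.

\begin{lem}\label{lem:code}
Let $\mu$ be a Mather measure that gives no mass to equilibria, and almost all of whose ergodic components have neutral dimension at most $k$. Then there are $\Sigma$, $\Lambda\subset\tA$ and $F$ as above, and a countable partition $\cP$ of finite entropy, with the following property. After a null set is discarded, each atom of $\cP_N$ is covered by at most $C2^{kN}$ sets of diameter at most $2^{-N}$. If $k=0$, each atom has diameter at most $C2^{-N}$.
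\end{lem}

\begin{proof}
{\it Step 1: the set $\Lambda$.} Countably many boxes cover the complement of the equilibria, so some section $\Sigma$ has an interior of positive measure. By the theorems of Oseledets and Lusin, this interior contains a compact set $\Lambda\subset\tA$ of positive measure on which $E^u,E^c,E^s,G_0$ are continuous and of constant dimensions, and \eqref{eq:green} holds. We can also arrange that, for some $\chi>0$, all $z\in\Lambda$ and all $t\geq0$,
\begin{equation}\label{eq:pesin}
\|D\varphi_t|_{E^s(z)}\|+\|D\varphi_{-t}|_{E^u(z)}\|\leq Ce^{-4\chi t},\qquad
\|D\varphi_{\pm t}|_{E^c(z)}\|\leq Ce^{\chi t}.
\end{equation}

The vector $X$ lies in $E^c$, because it stays bounded under the flow. It lies in $G_-+G_+$ by Lemma \ref{lem:sec}. Hence $X\in G_0$. Let a hat denote projection to $T\Sigma$ along $X$. Then
\[
T\Sigma=\hat E^u\oplus\hat E^c\oplus\hat E^s,\qquad \dim\hat G_0\leq k.
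\]
We write $\zeta=\zeta^u+\zeta^c+\zeta^s$ accordingly. The norm $\|\zeta\|=\max(|\zeta^u|,|\zeta^c|,|\zeta^s|)$ is equivalent to $|\zeta|$, uniformly on $\Lambda$. By \eqref{eq:green} and compactness, we can fix $\gamma\in(0,1)$ such that, at every point of $\Lambda$ and for $\zeta\in T\Sigma$,
\begin{equation}\label{eq:gamma}
|\zeta^u|,|\zeta^s|<\gamma\|\zeta\|\ \text{ and }\ {\rm dist}(\zeta,G_-+G_+)\leq\gamma|\zeta|
\quad\Longrightarrow\quad{\rm dist}(\zeta,\hat G_0)\leq|\zeta|/4.
\end{equation}

{\it Step 2: the map $F$.} Let $F$ be the $\ell$-th return map to $\Lambda$, so that $r\geq\ell\tau$. Let $F_z$ be the Poincar\'e map of $\Sigma$ along the orbit segment from $z$ to $Fz$. Its differential at $z$ preserves the splitting. Both ends of the segment lie in $\Lambda$, so for large $\ell$, with $\lambda=e^{\chi r(z)}\geq2$, \eqref{eq:pesin} gives
\begin{equation}\label{eq:rates}
\|DF_z|_{\hat E^s}\|\leq\lambda^{-3},\qquad\|DF_z^{-1}|_{\hat E^u}\|\leq\lambda^{-3},\qquad\|DF_z^{\pm1}|_{\hat E^c}\|\leq\lambda^2.
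\end{equation}

Near $\tA$, the $C^2$ norm of $\varphi_t$ grows at most exponentially in $t$. So there are $K,\eps_0>0$ such that $F_z$ is defined on the ball $|z'-z|\leq\eps_0e^{-Kr(z)}$ and satisfies there
\begin{equation}\label{eq:lin}
\|F_z(z')-Fz-DF_z(z'-z)\|\leq\gamma\|z'-z\|.
\end{equation}
We may also assume that its travel time differs from $r(z)$ by less than $\tau/2$. If $z'\in\Lambda$ lies in this ball and $|r(z')-r(z)|<\tau/2$, then $F_z(z')=Fz'$, because an orbit cannot meet $\Sigma$ twice within time $\tau$. The same statements hold for $F^{-1}$.

Finally we decrease $\eps_0$ so that, for $z,z'\in\Lambda$ with $|z'-z|\leq\eps_0$, two more properties hold. First, the orthogonal projections onto $\hat G_0(z)$ and $\hat G_0(z')$ differ by at most $1/4$ in norm. Second,
\begin{equation}\label{eq:sec}
{\rm dist}\big(z'-z,(G_-+G_+)(z)\big)\leq\gamma|z'-z|.
\end{equation}
The latter is possible by Lemma \ref{lem:sec}, the compactness of $\Lambda$ and the continuity of $G_-+G_+$ on $\Lambda$.

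{\it Step 3: the partition.} First divide $\Lambda$ according to the integers $a=\lfloor2r(z)/\tau\rfloor$ and $a'=\lfloor2r(F^{-1}z)/\tau\rfloor$. Then cut each piece into at most $Ce^{C(a+a')}$ sets of diameter at most $\eps_0e^{-K\tau(a+a'+1)}$. This defines $\cP$. The variables $a$ and $a'$ are integrable, so they have finite entropy. The second subdivision adds at most $C\int(1+a+a')\,dm$. Thus $\cP$ has finite entropy.

{\it Step 4: the atoms.} Let $z,z'$ lie in one atom of $\cP_N$, and put $\zeta_i=F^iz'-F^iz$. Suppose that $|\zeta_i^u|\geq\gamma\|\zeta_i\|$ for some $0\leq i<N$. By \eqref{eq:rates} and \eqref{eq:lin},
\[
|\zeta^u_{i+1}|\geq(\lambda^3-1)|\zeta_i^u|,\qquad
|\zeta^c_{i+1}|,\,|\zeta^s_{i+1}|\leq(\lambda^2+1)|\zeta_i^u|/\gamma.
\]
Since $\lambda^3-1\geq\lambda^2+1\geq2$, the same cone condition holds for $\zeta_{i+1}$, and the unstable component has doubled. Therefore $|\zeta_0^u|\geq\gamma\|\zeta_0\|$ implies $|\zeta_0|\leq C2^{-N}$. Iterating backwards, so does $|\zeta_0^s|\geq\gamma\|\zeta_0\|$.

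In the remaining case, \eqref{eq:gamma} and \eqref{eq:sec} show that $\zeta_0$ is within $|\zeta_0|/4$ of $\hat G_0(z)$. Let $\Pi$ be the orthogonal projection onto $\hat G_0$ at a fixed point of the atom. We have shown that
\[
|z'-z|\leq C2^{-N}\quad\text{or}\quad|z'-z|\leq2|\Pi(z'-z)|.
\]
Since $\Pi$ has rank at most $k$, the lemma follows by cutting its range into cubes of side $2^{-N}$.
\end{proof}

\subsection{An information bound}

The following standard property of stationary processes says that two events which usually occur together cannot be exponentially unlikely under the product law.

\begin{lem}\label{lem:info}
Let $F$ be an invertible map preserving a probability $m$, and let $\cP$ be a partition of finite entropy. There is a sequence $\eps_N=o(N)$ with the following property. Let $\cR$ be either a finite partition into $F$-invariant sets, or $\cR=F^{-(2N+1)}\cP_N$. Then for every set $E$ of pairs $(W,W')\in\cP_N\times\cR$,
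\[
\sum_Em(W\cap W')\geq\tfrac12\quad\Longrightarrow\quad\sum_Em(W)m(W')\geq e^{-\eps_N}.
\]
\end{lem}

\begin{proof}
Write $\Ent$ for Shannon entropy, and let $\mathfrak h$ be the entropy of $F$ with respect to $\cP$. The join of $l$ consecutive iterates of $\cP$ has entropy at least $l\mathfrak h$, and
\[
\beta_N:=\Ent(\cP_N)-(2N+1)\mathfrak h=o(N).
\]
Let $I=\Ent(\cP_N)+\Ent(\cR)-\Ent(\cP_N\vee\cR)$ be the mutual information. If $\cR=F^{-(2N+1)}\cP_N$, then $I\leq2\beta_N$. If $\cR$ is finite and invariant, then for every $l$
\[
l(2N+1)\mathfrak h\leq\Ent\Big(\bigvee_{i=0}^{l-1}F^{-i(2N+1)}\cP_N\Big)\leq\Ent(\cR)+l\,\Ent(\cP_N|\cR).
\]
Letting $l\to\infty$ gives $I\leq\beta_N$.

Let $P$ and $P'$ be the two sums in the statement. The log-sum inequality, applied to $E$ and its complement, gives $I\geq P\log(1/P')-\log2$. So we can take $\eps_N=4\beta_N+2\log2$.
\end{proof}

\subsection{Proof of the dimension bound}

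We allow an additional real label, which will be the height of a solution in Section \ref{s4}.

\begin{prop}\label{prop:dim}
Let $J\subset\R$ be a point or a compact interval, and put $j=\dim J$. Let $Z\subset\tA\times J$ be compact and invariant under $\varphi_t\times{\rm id}$. Let $\Psi$ be a map from $Z$ to a metric space $(Y,d_Y)$, constant along orbits, such that
\begin{equation}\label{eq:hol}
d_Y\big(\Psi(z,b),\Psi(z',b')\big)\leq C\big(d(z,z')^2+|b-b'|\big).
\end{equation}
Let $Y_k$ be the set of values of $\Psi$ on the sets $\supp\mu\times\{b\}\subset Z$, where $\mu$ is ergodic and $k(\mu)\leq k$. Then $\dim_HY_k\leq j+k/2$.
\end{prop}

\begin{proof}
We may assume that $Y=\Psi(Z)$, which is compact. By ergodicity and continuity, $\Psi$ is constant on each set $\supp\mu\times\{b\}$. We note a consequence of \eqref{eq:hol}:
\begin{itemize}
\item[$(*)$] If $W\subset\tA$ is covered by $C2^{kN}$ sets of diameter at most $2^{-N}$, then $\Psi((W\times J)\cap Z)$ is covered by $C2^{(k+2j)N}$ balls of radius $C4^{-N}$.
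\end{itemize}

We treat equilibria first. Let $z\in\tA$ be an equilibrium of neutral dimension at most $k$. Limits at $z$ of secants between equilibria of $\tA$ belong to $\ker DX(z)\subset E^c(z)$. By Lemma \ref{lem:sec} and \eqref{eq:green}, they belong to $G_0(z)$. So near $z$ the equilibria of $\tA$ project in a bi-Lipschitz way into $G_0(z)$, which has dimension at most $k$. Countably many such neighborhoods suffice. By $(*)$, equilibria contribute a set of dimension at most $j+k/2$.

Let $Y'$ be the set of values contributed by the other measures, and suppose $\dim_HY'>s>j+k/2$. The pairs $(\mu,b)$ concerned form a Borel set, since Lyapunov exponents are Borel functions of an ergodic measure. The value of $\Psi$ depends continuously on the pair. Hence $Y'$ is analytic. By Howroyd's theorem \cite{Ho} and Frostman's lemma \cite[Theorem 8.17]{Ma}, $Y'$ carries a probability $\nu$ with
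\[
\nu(B(y,\sigma))\leq C\sigma^s\quad\text{for all }y\text{ and }\sigma>0.
\]
By the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, we can choose a pair $(\mu_y,b_y)$ with value $y$ in a $\nu$-measurable way. The measure
\[
\tilde\mu=\int\mu_y\otimes\delta_{b_y}\,d\nu(y)
\]
is invariant, and $\Psi_*\tilde\mu=\nu$.

Apply Lemma \ref{lem:code} to the marginal of $\tilde\mu$ on $\tA$. Let $\tilde m$ be the probability induced by $\tilde\mu$ on $\Lambda\times J$. It is preserved by $F\times{\rm id}$, and we lift $\cP$ to $\Lambda\times J$. Since $\Psi$ is constant along orbits, $\Psi_*\tilde m\leq C\nu$.

Let $\cR$ be the preimage under $\Psi$ of a finite Borel partition of $Y$ into sets of diameter at most $4^{-N}$. Its atoms are invariant. Let $E$ be the set of pairs $(W,W')\in\cP_N\times\cR$ with $\tilde m(W\cap W')>0$. For each $W$, by $(*)$, the atoms $W'$ paired with $W$ have total measure at most $C2^{(k+2j)N}4^{-sN}$. Lemma \ref{lem:info} now gives
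\[
e^{-\eps_N}\leq C2^{-(2s-k-2j)N}.
\]
This is false for large $N$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:Q}:}
Take $J=\{0\}$, $Z=\tA\times J$, and let $\Psi$ be the quotient map onto $\cQ$. By (K3), Proposition \ref{prop:dim} applies and gives the bound. A metric space with $\mathcal H^1=0$ is totally disconnected. Indeed, a connected set with two points is mapped onto a nontrivial interval by the distance to one of them.
\qed

\section{Examples: the role of neutral directions}\label{s3}

The first example shows that Theorem \ref{thm:Q} is not a finiteness statement. Even uniform hyperbolicity allows uncountably many static classes.

\begin{ex}
Let $Y$ be a smooth vector field having the suspension of the full $2$-shift as a hyperbolic set. Fix a Cantor set of irrational numbers in $(0,1)$, and let $K$ be the suspension of the union of the Sturmian subshifts with these slopes. Then $K$ is compact and invariant, and the slope is a continuous invariant function on it. Choose a smooth $V\geq0$ that vanishes exactly on $K$, to infinite order, and put
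\[
L(x,v)=\tfrac12|v-Y(x)|^2+V(x).
\]
The Mather measures are the invariant measures of $Y$ on $K$, and all the ergodic ones are hyperbolic. Two different slopes are separated by a splitting of $K$ into two disjoint compact sets. A curve joining these sets crosses a region of definite width where $V$ is bounded below, so its action is bounded below. Hence $\cQ$ is uncountable, while $\dim_H\cQ=0$.
\end{ex}

The second example, taken from \cite[Example 3.1]{LZ}, shows that the term $1$ in Theorem \ref{thm:contact} is needed.

\begin{ex}
On $\R/\Z$, let $H=\frac12p^2+(1-\cos2\pi x)(u-1)$ and $c=0$. The largest subsolution is the constant $1$, and the flat functions are the smooth functions $\phi<1$. The only Mather measure of $H^\phi$ is the Dirac mass at the hyperbolic equilibrium $x=0$, so $k=0$. For $a<1$, let $e_a$ be the largest subsolution with $e_a(0)=a$. It is a solution, because $H(0,p,u)\geq0$, and it is elementary. Since $\|e_a-e_{a'}\|_\infty=|a-a'|$, the elementary solutions form a half-line.
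\end{ex}

The last examples show that the assumptions on the exponents cannot be omitted.

\begin{ex}
For each finite $r$, Mather \cite{M2} constructed a $C^r$ mechanical Lagrangian on a torus of large dimension whose quotient is an interval. So the conclusion $\mathcal H^1(\cQ)=0$ fails for some $C^3$ Hamiltonians.

For the flat metric on the two-torus, every ergodic Mather measure with $\xi\neq0$ has $k(\mu)=1$, and $D\alpha(\xi)=\xi$ is irrational almost everywhere. So a single neutral direction is enough to destroy the conclusion of Theorem \ref{thm:lock}.
\end{ex}

\section{Elementary solutions of contact H-J equations}\label{s4}

In this section $H$ satisfies {\bf H1-H3} and $c\in\mathfrak C$. Then $L$ is $C^3$ and $\partial_uL\leq0$. We recall some standard facts, see \cite{F} and \cite[Section 2]{LZ}.

A subsolution $w$ of \eqref{eq:hj} is dominated by $L^w+c$. A solution $u$ has a Lipschitz backward calibrated curve for $L^u+c$ ending at each point. Subsolutions with a common lower bound are equi-Lipschitz. Suprema of such subsolutions are subsolutions when they are finite, and so are infima, by the convexity in $p$. By {\bf H3}, subtracting a positive constant preserves subsolutions, and adding one preserves supersolutions.

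Fix a countable set $\mathcal D$ of smooth functions that is dense in $C(M,\R)$. The first half of the next proof is the argument of \cite[Theorem 4.1]{CFZZ} and \cite[Lemma 2.9]{LZ}.

\begin{lem}\label{lem:touch}
Let $w$ be a subsolution and $u$ a solution, with $m=\max(w-u)>0$. Then there is an admissible triple $(\phi,\mu,u)$ such that $w-u=m$ on $\supp\mu$.
\end{lem}

\begin{proof}
Let $\gamma$ be a backward calibrated curve of $u$ ending at a maximum point of $w-u$. Wherever $w>u$ we have $L^w\leq L^u$, so $w-u$ is non-increasing along $\gamma$ there. It follows that $w-u=m$ on the whole curve, and that $\gamma$ is also calibrated for $w$. A limit of time averages along $\gamma$ is a compactly supported closed probability $\mu$ with
\[
w-u=m\ \text{ on }\supp\mu,\qquad\int(L^u+c)\,d\mu=\int(L^w+c)\,d\mu=0.
\]

Choose a smooth $\phi$ with $w-m<\phi<w$. On $\supp\mu$ we have $L^u\geq L^\phi\geq L^w$, so these three functions agree there. Now $w$ is a subsolution of $H^\phi=c$, and $\int(L^\phi+c)\,d\mu=0$. By (K1), $c(H^\phi)=c$ and $\mu$ is a Mather measure of $H^\phi$. It remains to replace $\mu$ by an ergodic component supported in $\supp\mu$.
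\end{proof}

\begin{lem}\label{lem:el}
Let $(\phi,\mu,u)$ be admissible and let $y\in\pi(\supp\mu)$. Let $e_y$ be the supremum of the subsolutions $w$ with $w(y)\leq u(y)$. Then $e_y$ does not depend on $y$, and it is the elementary solution $e$ of the triple. It solves \eqref{eq:hj}, it satisfies $e\geq u$, and it equals $u$ on $\pi(\supp\mu)$.
\end{lem}

\begin{proof}
Replacing $w$ by $\max(w,u)$, we see that $e_y$ is a finite subsolution with $e_y\geq u$ and $e_y(y)=u(y)$.

Along orbits in $\supp\mu$, the increments of $u$ are at most the action of $L^u+c=L^\phi+c$. Both have mean zero for $\mu$, so these orbits are calibrated for $u$. Since $L^{e_y}\leq L^u$, the function $e_y-u$ is non-increasing along them. By invariance, ergodicity and continuity, it is constant on $\pi(\supp\mu)$, hence zero there. This gives $e_y\leq e_{y'}$ for all $y,y'$, so all these functions coincide with $e$.

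Outside $\pi(\supp\mu)$, the function $e$ is a supersolution by maximality, as in Perron's method. Each point of $\pi(\supp\mu)$ is the end of a $C^1$ curve calibrated for $e$, which gives the supersolution inequality there.
\end{proof}

\begin{lem}\label{lem:est}
Let $\phi$ be flat, let $w>\phi$ be a subsolution, and let $R>0$. Consider two admissible triples $(\phi,\mu,u)$ and $(\phi,\mu',u')$ whose elementary solutions $e,e'$ are bounded by $R$. Then $w-e$ is a constant $b>0$ on $\pi(\supp\mu)$, and $w-e'$ is a constant $b'>0$ on $\pi(\supp\mu')$. For all $x\in\pi(\supp\mu)$ and $x'\in\pi(\supp\mu')$,
\[
\|e-e'\|_\infty\leq|b-b'|+Cd(x,x')^2,
\]
where $C$ depends only on $H,c,\phi,w$ and $R$.
\end{lem}

\begin{proof}
The function $w$ is a critical subsolution for $H^\phi$. By (K2) and the previous proof, $w$ and $e$ have the same increments along orbits in $\supp\mu$. So their difference is constant there by ergodicity, and it is positive because $e=u<\phi<w$ there.

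For the estimate, we may assume that $x$ and $x'$ are close. The subsolution $e'-(e'(x)-e(x))^+$ is at most $e(x)$ at $x$. By Lemma \ref{lem:el},
\begin{equation}\label{eq:one}
e'-e\leq(e'(x)-e(x))^+\quad\text{on }M.
\end{equation}

Let $\gamma$ be the projected orbit in $\supp\mu'$ with $\gamma(0)=x'$, and let $p'$ be its momentum at time $0$. In a chart, put $\zeta=x-x'$ and
\[
\gamma_\zeta(t)=\gamma(t)+(1+t/t_0)\zeta,\qquad-t_0\leq t\leq0,
\]
for a small fixed $t_0$. By admissibility, the nonpositive $C^2$ function $\partial_uL$ vanishes on the segments $\{(\gamma,\dot\gamma)\}\times[e'(\gamma),\phi(\gamma)]$. It is therefore $O(|\zeta|^2)$ within distance $O(|\zeta|)$ of them. Since $e'$ is Lipschitz, with a constant depending only on $H$, $c$ and $R$, we obtain
\[
L^{e'}(\gamma_\zeta,\dot\gamma_\zeta)\leq L^\phi(\gamma_\zeta,\dot\gamma_\zeta)+C|\zeta|^2.
\]
We now use the domination of $e'$ along $\gamma_\zeta$, its calibration along $\gamma$, and the first variation formula for the extremal $\gamma$ of $L^\phi$. They give
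\[
e'(x)-e'(x')\leq\langle p',\zeta\rangle+C|\zeta|^2\leq w(x)-w(x')+C|\zeta|^2,
\]
where the second inequality is (K2). Thus $e'(x)-e(x)\leq b-b'+C|\zeta|^2$. We conclude by \eqref{eq:one} and symmetry.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:contact}:}
1). If there are two solutions, Lemma \ref{lem:touch} provides a flat function.

Conversely, let $\phi$ be flat, let $w>\phi$ be a subsolution, and let $u_0$ be any solution. For large $K$, Perron's method between $w$ and $u_0+K$ gives a solution $\overline u\geq w$. Let $v$ solve $H^\phi(x,d_xv)=c$, normalized by $\min(v-\phi)=0$. By {\bf H3}, $v$ is a supersolution of \eqref{eq:hj}. Perron's method between $u_0-K$ and $v$ gives a solution $\underline u\leq v$. At a point where $v=\phi$ we have $\underline u\leq\phi<\overline u$, so the two solutions differ.

2). Let $u$ be a solution other than the largest one. By Lemma \ref{lem:touch}, there are admissible triples ending with $u$. Let $w\geq u$ be the infimum of their elementary solutions, which is a subsolution. If $w\neq u$, Lemma \ref{lem:touch} gives such a triple with $w>u$ on the support of its measure. But there $w\leq e=u$ by Lemma \ref{lem:el}. Hence $w=u$.

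Conversely, an infimum of solutions with a common lower bound is both a subsolution and a supersolution.

3). Let $(\phi,\mu,u)$ be admissible, with $\phi<w$. By (K1) and {\bf H3}, $L^\phi=L^w$ on $\supp\mu$. Choose $\phi'\in\mathcal D$ with $\phi<\phi'<w$. Then $\phi'$ is flat and $\mu$ is a Mather measure of $H^{\phi'}$. By Lemma \ref{lem:el}, an ergodic component of $\mu$ supported in $\supp\mu$ gives the same elementary solution. So it suffices to consider triples with $\phi\in\mathcal D$.

Fix a flat $\phi\in\mathcal D$, a subsolution $w>\phi$ and an integer $R$. Let $Z_0$ be the union of the sets $\supp\mu\times\{b\}$ over all the triples in Lemma \ref{lem:est}. Put $\Psi=e$ on each of these sets. By that lemma, $\Psi$ is well defined and satisfies \eqref{eq:hol} with values in $C(M,\R)$. It extends to the compact invariant set $Z=\overline{Z_0}$, and remains constant along orbits. We apply Proposition \ref{prop:dim} to $H^\phi$ with $J=[0,\|w\|_\infty+R]$. It bounds the dimension of $\Psi(Z_0)$ by $1+k/2$. Taking the countable union over $\phi$ and $R$ completes the proof.
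\qed

\section{Fine structure of the ergodic constant}\label{s5}

In this section $H$ is a classical Hamiltonian. The regularity of $\alpha$ will produce an angle variable that rotates almost uniformly along the Mather measure. Hyperbolicity makes this angle readable from a short block of symbols, and Lemma \ref{lem:info} forbids this.\medskip

\noindent{\it Proof of Theorem \ref{thm:lock}:}
1). Replacing $H$ by $H_\xi$, we assume $\xi=0$. Let $\mu$ be a hyperbolic ergodic Mather measure with irrational rotation vector $\rho$. Suppose that, for some $\kappa\in(0,1]$ and all small $\zeta$,
\begin{equation}\label{eq:alpha}
\alpha(\zeta)\leq\alpha(0)+\langle\zeta,\rho\rangle+C|\zeta|^{1+\kappa}.
\end{equation}
Since $\rho$ is irrational, there are smooth maps $\theta_1,\theta_2:M\to\R/\Z$ such that the numbers $\omega_i=\langle[d\theta_i],\rho\rangle$ are rationally independent. Put $\omega=(\omega_1,\omega_2)$.

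Let $q$ be a large denominator of the continued fraction of $\omega_1/\omega_2$. Then
\begin{equation}\label{eq:cf}
{\rm dist}(l\omega_1/\omega_2,\Z)\geq\frac1{2q}\quad\text{for all integers }0<|l|<q.
\end{equation}
We set
\[
\eps=q^{-4/\kappa},\qquad\sigma=q^{-3/2},\qquad N=\lceil\log_2(q^2/\eps)\rceil.
\]
Thus $N$ is comparable to $\log q$. All constants below are independent of $q$.

{\it Step 1: approximate angles.} By (K2), there are $C^1$ functions $w_0,w_1,w_2$, with uniformly bounded differentials, such that
\[
H(x,dw_0)\leq\alpha(0),\qquad H(x,\eps\,d\theta_i+dw_i)\leq\alpha(\eps[d\theta_i]).
\]
Define $\Theta=(\Theta_1,\Theta_2):M\to\R^2/\Z^2$ by $\Theta_i=\theta_i+(w_i-w_0)/\eps$, and regard it also as a map on $T^*M$. Its Lipschitz constant is at most $C/\eps$.

On $\supp\mu$ we have $\langle dw_0,v\rangle=L+\alpha(0)$. Fenchel's inequality and \eqref{eq:alpha} then give, for the derivative along the flow,
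\[
\dot\Theta_i\leq\frac{\alpha(\eps[d\theta_i])-\alpha(0)}{\eps}\leq\omega_i+C\eps^\kappa.
\]
Also $\int\dot\Theta_i\,d\mu=\omega_i$, because $\mu$ is closed. Hence
\[
\int|\dot\Theta-\omega|\,d\mu\leq Cq^{-4}.
\]

The measure $\mu$ is not an equilibrium, since $\rho\neq0$. Let $\Lambda,F,m,\cP$ be given by Lemma \ref{lem:code} with $k=0$; they do not depend on $q$. Let $t_l(z)$ be the flow time from $z$ to $F^lz$, and let $D_l(z)$ be the integral of $|\dot\Theta-\omega|$ along this segment. By \eqref{eq:kac},
\begin{equation}\label{eq:drift}
\int t_l\,dm\leq Cl,\qquad\int D_l\,dm\leq Clq^{-4},\qquad
{\rm dist}\big(\Theta(F^lz),\Theta(z)+t_l(z)\omega\big)\leq D_l(z).
\end{equation}
On each atom $W$ of $\cP_N$, the oscillation of $\Theta$ is at most $C2^{-N}/\eps\leq Cq^{-2}\leq\sigma/4$. Let $\Theta(W)$ be one of its values on $W$.

{\it Step 2: consecutive blocks have matching angles.} Let $S(\sigma)\subset\R^2/\Z^2$ be the closed $\sigma$-neighborhood of the segment $\{t\omega:|t|\leq N^2\}$. Let $E$ be the set of pairs $(W,F^{-(2N+1)}W')$, with $W,W'\in\cP_N$, such that
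\[
\Theta(W')-\Theta(W)\in S(\sigma).
\]
By \eqref{eq:drift} and Markov's inequality, we have $t_{2N+1}\leq N^2$ and $D_{2N+1}\leq\sigma/2$ on a set of measure at least $1/2$, when $q$ is large. For $z$ in this set, the pair of atoms containing $z$ belongs to $E$. So Lemma \ref{lem:info} applies. It yields an atom $W$ for which the atoms paired with $W$ have total measure at least $e^{-\eps_N}$. With $y=\Theta(W)$, the set
\[
U=\{z\in\Lambda:\Theta(z)\in y+S(2\sigma)\}
\]
therefore satisfies
\begin{equation}\label{eq:lower}
m(U)\geq e^{-\eps_N}=q^{-o(1)}.
\end{equation}

{\it Step 3: the angle is spread out.} Put $l_0=\lfloor q^{3/4}\rfloor$. By \eqref{eq:drift}, outside a set of measure at most $Cq^{-1/8}$ we have
\[
t_{l_0}(z)\leq q^{7/8},\qquad D_{l_0}(z)\leq\sigma.
\]
Take such a $z$, and suppose that $F^iz$ and $F^{i'}z$ lie in $U$, with $0\leq i<i'<l_0$. Then there is a number $t$ with
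\[
|t-(t_{i'}(z)-t_i(z))|\leq2N^2,\qquad{\rm dist}(t\omega,\Z^2)\leq5\sigma.
\]
Let $l$ be the integer nearest to $t\omega_2$. Then $|l|<q$, and
\[
{\rm dist}(l\omega_1/\omega_2,\Z)\leq C\sigma<\frac1{2q}.
\]
By \eqref{eq:cf} we get $l=0$, hence $|t|\leq1$ and $t_{i'}(z)-t_i(z)\leq2N^2+1$. Return times are bounded below, so at most $CN^2$ of the first $l_0$ iterates of $z$ lie in $U$. Since $m$ is invariant,
\[
m(U)\leq CN^2/l_0+Cq^{-1/8}\leq q^{-1/10}
\]
for large $q$. This contradicts \eqref{eq:lower}. So \eqref{eq:alpha} fails for every $\kappa\in(0,1]$, which proves 1).

2). The distributional Laplacian $\Delta\alpha$ of the convex function $\alpha$ is a positive Radon measure. Let $\xi\in\mathcal I$ and $\kappa\in(0,1)$, and put
\[
f(\zeta)=\alpha(\xi+\zeta)-\alpha(\xi)-\langle\zeta,\rho\rangle\geq0.
\]
The mean of $f$ over the sphere $|\zeta|=R$ is a constant multiple of
\[
\int_0^Rs^{1-b_1}\Delta\alpha(B(\xi,s))\,ds.
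\]
By convexity, $f(\zeta)$ is at most its mean over $B(\zeta,|\zeta|)$, hence at most $2^{b_1}$ times its mean over $B(0,2|\zeta|)$. So a bound $\Delta\alpha(B(\xi,s))\leq Cs^{b_1-1+\kappa}$ for small $s$ would imply $f(\zeta)\leq C|\zeta|^{1+\kappa}$, contrary to 1).

Thus $\Delta\alpha$ has infinite upper density in dimension $b_1-1+\kappa$ at every point of $\mathcal I$. By \cite[Theorem 6.9]{Ma}, $\mathcal H^{b_1-1+\kappa}(\mathcal I)=0$. Letting $\kappa\to0$ gives the dimension bound. Finally, $\alpha$ is differentiable almost everywhere, and at such a point every Mather measure has rotation vector $D\alpha(\xi)$.
\qed\medskip

\noindent{\it Proof of Corollary \ref{cor:neg}:}
For $\xi=0$ the quotient is a point. For $\xi\neq0$, the Mather measures lie on the energy level $\alpha(\xi)>0$, where the geodesic flow is Anosov. So all the ergodic ones are hyperbolic, and Theorem \ref{thm:Q} gives dimension zero.

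By Theorem \ref{thm:lock}, $D\alpha(\xi)$ exists and is rational for almost every $\xi$; this is automatic if $b_1\leq1$. Now $\alpha(\xi)=\frac12\|\xi\|_*^2$, where $\|\cdot\|_*$ is the dual of the stable norm. Hence $D\alpha(\xi)/\|\xi\|_*$ is the unique point of the stable unit ball at which $\xi$ attains its maximum.
\qed

\begin{thebibliography}{99}

\bibitem{A} M.-C. Arnaud, {\it Green bundles, Lyapunov exponents and regularity along the supports of the minimizing measures}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 989--1007.

\bibitem{Au} S. Aubry, {\it The twist map, the extended Frenkel-Kontorova model and the devil's staircase}, Physica D 7 (1983), 240--258.

\bibitem{Be} P. Bernard, {\it On the Conley decomposition of Mather sets}, Rev. Mat. Iberoam. 26 (2010), 115--132.

\bibitem{BC} P. Bernard and G. Contreras, {\it A generic property of families of Lagrangian systems}, Ann. of Math. 167 (2008), 1099--1108.

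\bibitem{BQ} X. Bressaud and A. Quas, {\it Rate of approximation of minimizing measures}, Nonlinearity 20 (2007), 845--853.

\bibitem{CFZZ} Q. Chen, A. Fathi, M. Zavidovique and J. Zhang, {\it Convergence of the solutions of the nonlinear discounted Hamilton-Jacobi equation: the central role of Mather measures}, J. Math. Pures Appl. 181 (2024), 22--57.

\bibitem{EG} L. C. Evans and D. Gomes, {\it Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. 157 (2001), 1--33.

\bibitem{F} A. Fathi, {\it Weak KAM theorem in Lagrangian dynamics}, lecture notes, 2008.

\bibitem{FFR} A. Fathi, A. Figalli and L. Rifford, {\it On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009), 445--500.

\bibitem{FS} A. Fathi and A. Siconolfi, {\it Existence of $C^1$ critical subsolutions of the Hamilton-Jacobi equation}, Invent. Math. 155 (2004), 363--388.

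\bibitem{Ho} J. D. Howroyd, {\it On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. 70 (1995), 581--604.

\bibitem{JMT} W. Jing, H. Mitake and H. V. Tran, {\it Generalized ergodic problems: existence and uniqueness structures of solutions}, J. Differential Equations 268 (2020), 2886--2909.

\bibitem{K} A. S. Kechris, {\it Classical descriptive set theory}, Springer, 1995.

\bibitem{LY} F. Ledrappier and L.-S. Young, {\it The metric entropy of diffeomorphisms I}, Ann. of Math. 122 (1985), 509--539.

\bibitem{LZ} G. Liu and J. Zhang, {\it Generalized comparison principle for contact Hamilton-Jacobi equations}, arXiv:2509.17310.

\bibitem{Mk} R. S. MacKay, {\it Hyperbolic cantori have dimension zero}, J. Phys. A 20 (1987), L559--L561.

\bibitem{Mn1} R. Ma\~n\'e, {\it A proof of Pesin's formula}, Ergodic Theory Dynam. Systems 1 (1981), 95--102.

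\bibitem{Mn2} R. Ma\~n\'e, {\it Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

\bibitem{M1} J. N. Mather, {\it Total disconnectedness of the quotient Aubry set in low dimensions}, Comm. Pure Appl. Math. 56 (2003), 1178--1183.

\bibitem{M2} J. N. Mather, {\it Examples of Aubry sets}, Ergodic Theory Dynam. Systems 24 (2004), 1667--1723.

\bibitem{Ma} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MR} G. McShane and I. Rivin, {\it A norm on homology of surfaces and counting simple geodesics}, Internat. Math. Res. Notices (1995), no. 2, 61--69.

\bibitem{NYZ} P. Ni, J. Yan and M. Zavidovique, {\it Selection of critical solutions in non-monotone vanishing discount problems}, arXiv:2609.24032.

\bibitem{SX} T. Shi and J. Xue, {\it On Aubry's completeness conjecture}, arXiv:2605.00305.

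\bibitem{So} A. Sorrentino, {\it On the total disconnectedness of the quotient Aubry set}, Ergodic Theory Dynam. Systems 28 (2008), 267--290.

\bibitem{Z} K. Zhang, {\it On the tangent cones of Aubry sets}, Ann. Fac. Sci. Toulouse Math. 29 (2020).

\end{thebibliography}

\end{document}
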